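# Correlation length of a Dirac fermion with a random vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Green function of a two-dimensional Dirac fermion in a Gaussian random vector field, at every disorder strength and without replicas. We prove that at imaginary energy $i\omega$ it decays exponentially on the length $\xi\asymp\omega^{-1/z}|\ln\omega|^{\beta/z}$, where $z$ is the dynamical exponent and $\beta$ is the logarithmic exponent of the freezing transition. We also prove that, outside a small set of $\omega$, it decays no faster. For every small $\omega$ we determine the local density of states up to factors of order one. It is log-normal and logarithmically correlated within $\xi$, and its values at larger separations are exponentially close to independent.

## I. Introduction

Dirac fermions coupled to a random vector field appear in the theory of the quantum Hall transition [1] and of $d$-wave superconductors [2]. The model has a line of critical points labeled by the disorder strength $g$. Ludwig et al. [1] obtained the dynamical exponent $z=1+g$, and the exact zero mode was later found to freeze at $g=2$ [3,4].

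Horovitz and Le Doussal [5] showed by a variational method that $z$ changes to $\sqrt{8g}-1$ in the frozen phase; see also Ref. [7]. Fukui [6] derived this exponent from the fusion of vertex operators and the KPP equation. He obtained at the same time the density of states (DOS) with its logarithmic corrections, the inverse participation ratios, and their spatial correlations.

These calculations assume that a broadening $\omega$ stops the critical scaling at a length $\xi\sim\omega^{-1/z}$. The spatial correlations of Ref. [6] apply only below this length. For larger distances, Ref. [5] proposes a phenomenological picture of independent cells of size $\xi$. On the mathematical side, freezing is established for the exponential of a log-correlated field [8–10] and for a random walk in such a potential [11]. For the Dirac Green function, however, the general Combes–Thomas estimate [12] gives only the decay $e^{-\omega R}$, which misses $\xi$ by a power of $\omega$. We know of no published proof of a sharp bound in either direction.

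In this paper we determine the correlation length, including its logarithmic factor, for all $g>0$. We prove the following.

1. The Green function decays at least as fast as $e^{-cR/\xi}$ (Theorem 1).
2. On average over the spectral parameter, it decays no faster than $e^{-CR/\xi}$. This bound persists down to real energies (Theorem 2).
3. The local DOS equals $e^{\pm2\phi(x)}/\xi$ up to factors of order one, with $\phi$ an explicit Gaussian field (Theorem 3).
4. The local DOS decouples exponentially beyond $\xi$ (Theorem 4).

Section II defines the model. Section III bounds the moments of the zero-mode weight. Section IV treats the zero-energy propagator and derives an inequality for the current. The Green function is studied in Sec. V and the local DOS in Sec. VI. Section VII contains a summary and discussions.

## II. Dirac fermion with random vector field

### A. Hamiltonian and Green function

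We identify the plane with $\mathbb C$ and put $\bar\partial=(\partial_1+i\partial_2)/2$. Let $W=W_1+iW_2$, with $W_1,W_2$ independent unit white noises. The ultraviolet cutoff is a smooth radial function $\theta\ge0$ of integral one, supported in the unit disc. With $g$ normalized as in Ref. [6], we set $A=A_1+iA_2=\sqrt{\pi g}\,\theta*W$ and

$$H=\boldsymbol\sigma\cdot(-i\nabla-\mathbf A)=\begin{pmatrix}0&Q^*\\Q&0\end{pmatrix},\qquad Q=-2i\bar\partial-A .\tag{2.1}$$

Since $A$ is smooth, $H$ is essentially self-adjoint on compactly supported smooth spinors [13]. For a bounded Lipschitz function $\eta$,

$$H(\eta\psi)=\eta H\psi-i(\boldsymbol\sigma\cdot\nabla\eta)\psi .\tag{2.2}$$

Let $G(\zeta)=(H-\zeta)^{-1}$, with $\omega=\operatorname{Im}\zeta>0$. Write $1_x$ for the indicator of the unit disc $B(x,1)$, and $P_\pm$ for the projections on the two spinor components. We study the gauge-invariant quantities

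$$\mathcal G_x(R,\zeta)=\|1_{\{|y-x|\ge R\}}\,G(\zeta)\,1_x\|,\qquad \Gamma_\pm(x)=\omega\|G(\zeta)P_\pm1_x\|^2 .\tag{2.3}$$

Both are at most $1/\omega$. We abbreviate $\mathcal G=\mathcal G_0$.

Since $\operatorname{Im}G=\omega G^*G$, the number $\Gamma_\pm(x)$ is the largest eigenvalue of $1_xP_\pm(\operatorname{Im}G)P_\pm1_x$. It is our version of the local DOS $\Gamma^{(1)}(x)$ of Ref. [6]. We use the largest eigenvalue because the trace has an ultraviolet divergence.

Constants $c,C>0$ depend only on $g$, $\theta$ and exponents fixed in the text. The symbol $\|\cdot\|_U$ denotes the $L^2$ norm on $U$, and $\mathbb E$ the disorder average.

### B. Length scale

Define the exponents

| | $g<2$ | $g=2$ | $g>2$ |
|---|---|---|---|
| $z$ | $1+g$ | $3$ | $\sqrt{8g}-1$ |
| $\beta$ | $0$ | $1/2$ | $3\sqrt{2g}/4$ |
| $p_*$ | $2/g$ | $1$ | $\sqrt{2/g}$ |

In all cases $z>1$, $z-\beta\ge1$ and $2/z<p_*$. For $\ell\ge1$ put

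$$\tau(\ell)=\ell^z(1+\ln\ell)^{-\beta},\qquad a(\ell)=\ell\,\tau(\ell).$$

The function $\tau$ is increasing, and $\tau(\ell)\ge\ell$. For each $\delta>0$,

$$(r/\ell)^z\le\tau(r)/\tau(\ell)\le C_\delta(r/\ell)^{z-\delta}\qquad(1\le r\le\ell).\tag{2.4}$$

For small $\varepsilon$ we define $\xi(\varepsilon)$ by $\tau(\xi)=1/\varepsilon$, so that

$$\xi(\varepsilon)\asymp\varepsilon^{-1/z}|\ln\varepsilon|^{\beta/z}.\tag{2.5}$$

The quantity $\xi^{-2}$ carries the logarithm predicted for the DOS in Ref. [6].

### C. Local zero modes

Let $\Lambda$ be a square of side $\ell\ge1$, and let $t\Lambda$ be the concentric square of side $t\ell$. The function $\kappa=\theta*(1/x)$ is smooth, equals $1/x$ for $|x|\ge1$, and satisfies $\bar\partial\kappa=\pi\theta$. Define

$$\Phi(x)=\frac i2\sqrt{\frac g\pi}\int_{3\Lambda}\kappa(x-y)\,W(d^2y),\qquad\phi=\operatorname{Re}\Phi .$$

On $\Lambda$ we have $\bar\partial\Phi=iA/2$, and hence the usual factorization [14]

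$$Q=-2ie^{\Phi}\bar\partial e^{-\Phi},\qquad Q^*=-2ie^{-\bar\Phi}\partial e^{\bar\Phi}.\tag{2.6}$$

For $x,x'\in\Lambda$,

$$\mathbb E\,\phi(x)\phi(x')=\frac g{4\pi}\operatorname{Re}\int_{3\Lambda}\kappa(x-y)\overline{\kappa(x'-y)}\,d^2y=\frac g2\ln\frac{\ell}{1+|x-x'|}+O(1).\tag{2.7}$$

Indeed, the region $|y-x|\le4(1+|x-x'|)$ contributes $O(1)$. Outside it the integrand is $|x-y|^{-2}$, up to a relative error $O(|x-x'|/|x-y|)$.

Each derivative of $\phi$ has variance bounded uniformly in $\ell$. By Sobolev embedding, the oscillation of $\phi$ on a set of bounded diameter therefore has a uniformly Gaussian tail. We write $\mu_\pm(b)=\int_be^{\pm2\phi}$.

## III. Moments of the zero-mode weight

### A. Reference field

Let $k_0\ge0$ be a smooth radial covariance function, supported in the unit disc, with $k_0(0)=1$. Let $X_t$ be the centered Gaussian field with

$$\mathbb E X_t(x)X_{t'}(x')=\int_0^{\min(t,t')}k_0(e^u(x-x'))\,du .$$

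Put $\gamma=\sqrt{2g}$ and

$$Z_t=e^{-(z-1)t}(1+t)^\beta\int_{[0,1]^2}e^{\gamma X_t}.$$

We use three published results.

- For $\gamma<2$, $Z_t$ converges almost surely and is bounded in $L^p$ for $0<p<4/\gamma^2=p_*$ [8].
- For $\gamma=2$, $Z_t$ converges in probability [9].
- For $\gamma>2$, $Z_t$ converges in law [10].

In each case the limit is almost surely finite and positive. Thus $Z_t$ and $1/Z_t$ are tight. We now deduce that

$$\sup_t\mathbb E Z_t^p<\infty\qquad(-\infty<p<p_*).\tag{3.1}$$

Take squares $b_i\subset[0,1]^2$ of side $e^{-s}$, at mutual distances at least $e^{-s}$. Scaling and the finite range of $X_{s+t}-X_s$ give

$$Z_{s+t}\ge e^{-(z+1)s}\max_i\Big(e^{\gamma\min_{b_i}X_s}Z_t^{(i)}\Big),\tag{3.2}$$

where the $Z^{(i)}_t$ are independent copies of $Z_t$, independent of $X_s$. The oscillation of $X_s$ on each $b_i$ has a uniformly Gaussian tail.

*Negative moments.* We adapt a standard argument for cascades [15]. Choose $\delta\le1$ with $\mathbb P(Z_t<\delta)\le1/2$ for all $t$. Given $t_0$ and a large $u$, apply (3.2) with $s=\min(t_0,\sqrt u)$, $t=t_0-s$, and at least $ce^{2s}$ squares. A union bound gives

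$$\mathbb P\Big(\min_{[0,1]^2} X_s<-u/2\gamma\Big)\le Ce^{-cu^{3/2}}.$$

The probability that all $Z_t^{(i)}<\delta$ is zero if $s=t_0$, because $Z_0=1$. Otherwise it is at most $\exp(-ce^{2\sqrt u})$. Hence $\mathbb P(Z_{t_0}<e^{-u})\le Ce^{-cu^{3/2}}$, which proves (3.1) for $p<0$.

*Positive moments for $\gamma\ge2$.* Here $z+1=2\gamma$. Fix $0<\alpha<2$ and a small $\delta>0$, and let $e^s\to\infty$ through integers.

The integral $\int_{[0,1]^2} e^{\alpha X_s-\alpha^2s/2}$ has a positive limit. The part of it with $|X_s-\alpha s|>\delta s$ has mean at most $2e^{-\delta^2s/2}$. With probability tending to one, the set $\{|X_s-\alpha s|\le\delta s\}$ therefore has area at least $e^{-(\alpha^2/2+3\delta)s}$. Also with probability tending to one, $X_s$ oscillates by less than $\delta s$ on every tile of side $e^{-s}$.

On these events there are at least $N_s=\frac14e^{(2-\alpha^2/2-3\delta)s}$ separated tiles on which $X_s\ge(\alpha-2\delta)s$. Choose $C_0$ with $\mathbb P(Z_t>C_0)\le1/4$ for all $t$. For large $s$, Eq. (3.2) then forces

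$$\mathbb P\big(Z_t>C_0e^{\gamma(2-\alpha+2\delta)s}\big)\le1/N_s\qquad\text{for all }t .$$

This is a uniform power tail. Its exponent tends to $2/\gamma=p_*$ when first $\delta\to0$ and then $\alpha\to2$. This completes the proof of (3.1).

### B. Weights of squares

Let $b\subset\Lambda$ be a square of side $r\ge1$, and let $\phi_b$ be the mean of $\phi$ over $b$. Let $b'\subset\Lambda$ be a square of the same side within distance $Cr$ of $b$; it may be $b$ itself. By (2.7), $\operatorname{Var}\phi_b=\frac g2\ln(\ell/r)+O(1)$. Moreover, on $b'$ the covariance of $\pm2(\phi-\phi_b)$ differs by $O(1)$ from that of $\gamma X_{\ln r}$, rescaled to $b'$.

Kahane's inequality [8] states that the mean of a convex function of $\int e^{Y-\mathbb EY^2/2}$ increases when the covariance of the Gaussian field $Y$ increases pointwise. We absorb the $O(1)$ by adding an independent Gaussian constant to one of the two fields. Applying the inequality to $x^p$, or to $-x^p$ when $0<p<1$, we obtain from (3.1)

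$$\mathbb E\Big(\int_{b'}e^{\pm2(\phi-\phi_b)}\Big)^p\le C\,a(r)^p\qquad(p<p_*).\tag{3.3}$$

The Cauchy–Schwarz inequality then gives

$$\mathbb E\,\mu_\pm(b)^s\le C\,a(r)^s(\ell/r)^{2gs^2}\qquad(2s<p_*).\tag{3.4}$$

We call a nonnegative random variable *tame* if one of its positive moments is bounded uniformly in all lengths, positions and energies. Finite sums and products of tame variables are tame. The letter $K$ denotes a tame variable, at least $1$, which may change from line to line. For example, $\mu_\pm(\Lambda)\le Ka(\ell)$.

## IV. The zero-energy propagator

On $L^2(\Lambda)$ define the operator $T$ with kernel

$$T(x,y)=\frac i{2\pi}\,\frac{e^{\Phi(x)-\Phi(y)}}{x-y}.$$

By (2.6) and the Cauchy–Pompeiu formula, $QT=Q^*T^*=1$ in $\Lambda$. Also $TQ=T^*Q^*=1$ on $H^1$ functions compactly supported in the interior of $\Lambda$. We denote singular values by $s_1\ge s_2\ge\cdots$.

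### A. Dyadic decomposition

We decompose $T$ as in the fast multipole method [16]. Divide $\Lambda$ dyadically until the side lies in $[1,2)$. A *far pair* $(b,b')$ consists of squares of the same side $r$ which do not touch, but whose parents touch or coincide. A *near pair* consists of squares of the last generation which touch or coincide. The sets $b\times b'$ partition $\Lambda\times\Lambda$. Each square has at most 27 far partners and 9 near partners. Put $T_{bb'}=1_bT1_{b'}$.

For a far pair, expand $1/(x-y)$ around the two centers. The series is geometric with ratio at most $2^{-1/2}$, and its first $n$ terms have rank at most $n$. Bounding the remainder in the Hilbert–Schmidt norm, we get

$$s_n(T_{bb'})\le C\,2^{-n/2}w_{bb'},\qquad w_{bb'}=r^{-1}\sqrt{\mu_+(b)\mu_-(b')}.\tag{4.1}$$

The mean $\phi_b$ cancels in $w_{bb'}$. Thus (3.3) and the Cauchy–Schwarz inequality give

$$\mathbb E\,w_{bb'}^s\le C\tau(r)^s\qquad(0<s<p_*).\tag{4.2}$$

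For a near pair let $\Omega_{bb'}=\exp(\operatorname{osc}_{b\cup b'}\phi)$, all of whose moments are bounded. The square of the operator with kernel $1/|x-y|$ on a bounded set is Hilbert–Schmidt. Hence

$$\sum_ns_n(T_{bb'})^4\le C\,\Omega_{bb'}^4 .\tag{4.3}$$

Fix $p$ with $2/z<p<p_*$. Let $T^{\rm abs}$ have kernel $|T(x,y)|$. The Schur test gives

$$\|T^{\rm abs}\|\le C\max\Omega_{bb'}+C\sum_r\max_{\text{side }r}w_{bb'}.$$

We have $\mathbb E\max\Omega_{bb'}^4\le C\ell^2\le C\tau(\ell)^4$. By (4.2) and (2.4),

$$\mathbb E\max_{\text{side }r}w_{bb'}^p\le C(\ell/r)^2\tau(r)^p\le C\tau(\ell)^p(r/\ell)^c .$$

Taking the moment of order $\min(p,1)$ and summing over $r$, we find

$$\|T\|\le\|T^{\rm abs}\|\le K\tau(\ell).\tag{4.4}$$

### B. Number of low-lying levels

Let $\varepsilon$ be small and $\ell\ge\xi=\xi(\varepsilon)$. We estimate

$$J(\varepsilon)=\sum_n\ln_+\big(\varepsilon s_n(T)\big).$$

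Choose $\delta>0$ with $p(z-2\delta)>2$. Split each block $T_{bb'}$ into the parts with singular values above and below a threshold $h/\varepsilon$, where

- $h=c(r/\xi)^\delta$ for far pairs with $r\le\xi$;
- $h=0$ for far pairs with $r>\xi$;
- $h=c$ for near pairs.

This gives $T=T'+T''$, where $T''$ collects the lower parts. If $c$ is small, the Schur test gives $\|T''\|\le1/\varepsilon$. Therefore $\varepsilon s_n(T)\le1+\varepsilon s_n(T')$, and

$$J(\varepsilon)\le\ln\det(1+\varepsilon|T'|).$$

For trace-class operators one has $\det(1+|B_1+B_2|)\le\det(1+|B_1|)\det(1+|B_2|)$ [17]. So we may add the contributions of the blocks.

By (4.1) and (4.3), a block of each of the three types contributes at most $C(\varepsilon w_{bb'}/h)^p$, $C(\varepsilon w_{bb'})^s$ and $C\varepsilon^4\Omega_{bb'}^4$, respectively. Here $s$ is fixed with $0<s<\min(1,2/z)$. Using (4.2), (2.4) and $\varepsilon\xi\le1$, we arrive at

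$$\mathbb EJ(\varepsilon)\le C\sum_{r\le\xi}\frac{\ell^2}{r^2}\Big(\frac r\xi\Big)^{p(z-2\delta)}+C\sum_{r>\xi}\frac{\ell^2}{r^2}\Big(\frac r\xi\Big)^{sz}+C\ell^2\varepsilon^4\le C\frac{\ell^2}{\xi^2}.\tag{4.5}$$

### C. Bound on the current

We first show that every holomorphic $F\in L^2(\Lambda)$ satisfies

$$\sup_{\Lambda/3}|F|^2\le\frac K{a(\ell)}\int_\Lambda|F|^2e^{\pm2\phi}.\tag{4.6}$$

For dyadic squares $b$ of any side $r>0$,

$$\mathbb E\big[a(\ell)/\mu_\pm(b)\big]\le C(\ell/r)^{z+1+2g}.$$

For $r\ge1$ this is (3.4) with $s=-1$. For $r<1$ it follows from Jensen's inequality $\mu_\pm(b)\ge r^2e^{\pm2\phi_b}$. Fix an integer $n$ with $2n>z+3+2g$. Summing over all $b$ shows that

$$K_1=\sup_b\,(r/\ell)^{2n}a(\ell)/\mu_\pm(b)$$

has bounded mean.

Let $\varrho(x)=\operatorname{dist}(x,\partial\Lambda)/\ell$. The function $\varrho^n|F|$ vanishes at the boundary, so it has a maximum at an interior point $x_0$. On the disc of radius $\ell\varrho(x_0)/2$ around $x_0$ we have $|F|\le2^n|F(x_0)|$. By Cauchy's estimate, $|F|\ge|F(x_0)|/2$ on a dyadic square of side at least $c\ell\varrho(x_0)$. The integral in (4.6) is therefore at least $c\,a(\ell)\varrho(x_0)^{2n}|F(x_0)|^2/K_1$. This proves (4.6).

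Now let $\psi$ be a spinor with $\psi,H\psi\in L^2(\Lambda)$, and put

$$N(\psi)=\|\psi\|_\Lambda+\tau(\ell)\|H\psi\|_\Lambda .$$

Since $QT=1$, we can write $\psi_+=e^\Phi F+TQ\psi_+$ with $F$ holomorphic. By (4.4), $\|e^\Phi F\|_\Lambda\le KN(\psi)$. The lower component is treated in the same way, with an antiholomorphic function. Equation (4.6) gives, for almost every $x\in\Lambda/3$,

$$|\psi_\pm(x)|\le e^{\pm\phi(x)}\Big[\frac{KN(\psi)}{\sqrt{a(\ell)}}+\int_\Lambda\frac{f^\psi_\pm(y)}{|x-y|}\,d^2y\Big],\tag{4.7}$$

where $f^\psi_+=e^{-\phi}|Q\psi_+|$ and $f^\psi_-=e^{\phi}|Q^*\psi_-|$.

Let $\chi$ be a second such spinor. In the product $|\psi_+||\chi_-|$ the factors $e^{\pm\phi(x)}$ cancel. We integrate over $\Lambda/3$ and obtain three kinds of terms.

- The two constants give $K\ell^2N(\psi)N(\chi)/a(\ell)$.
- For the cross terms, use $\int_\Lambda|x-y|^{-1}d^2x\le C\ell$ and $\int f_\pm^\psi\le K\sqrt{a(\ell)}\,N(\psi)/\tau(\ell)$, and likewise for $\chi$.
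- For the last term, use $\int_\Lambda|x-y|^{-1}|x-y'|^{-1}d^2x\le C\ell/|y-y'|$. This term is then at most $C\ell\|T^{\rm abs}\|\,\|H\psi\|_\Lambda\|H\chi\|_\Lambda$.

Each is at most $K\ell N(\psi)N(\chi)/\tau(\ell)$. The product $|\psi_-||\chi_+|$ is symmetric, so

$$\int_{\Lambda/3}|\chi^\dagger\boldsymbol\sigma\psi|\le K_\Lambda\,\frac{\ell}{\tau(\ell)}\,N(\psi)N(\chi).\tag{4.8}$$

The tame variable $K_\Lambda$ depends only on the noise in $3\Lambda$, and not on $\psi$ or $\chi$. Equation (4.8) says that the velocity at scale $\ell$ is reduced from $1$ to $\ell/\tau(\ell)$.

## V. Decay of the Green function

### A. Upper bound

We use Agmon's method [18] with a random metric. Let $|\zeta|=\varepsilon$ be small and $\xi=\xi(\varepsilon)$. Tile the plane by closed squares $b$ of side $\xi$.

Call $b$ *good* if $K_{3b}\le K_0$, where $K_0$ is a large constant. Call it *active* if, in addition, $3b$ does not meet $B(0,1)$. Suppose that $b$ is good, and that each of $\psi,\chi$ solves the Dirac equation in $3b$ at energy $\zeta$ or $\bar\zeta$. Then (4.8) gives

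$$\int_b|\chi^\dagger\boldsymbol\sigma\psi|\le C\varepsilon\xi\,\|\chi\|_{3b}\|\psi\|_{3b}.\tag{5.1}$$

For a path from $0$ to $x$, take its length inside the union of the active squares and divide by $\xi$. Let $d(x)$ be the infimum over paths. Then $|\nabla d|\le1/\xi$ everywhere, $\nabla d=0$ almost everywhere outside the active squares, and $d=0$ on $B(0,1)$.

We claim that, for $K_0$ large,

$$\mathbb P\Big(\inf_{|x|\ge R}d(x)<c_1R/\xi\Big)\le Ce^{-cR/\xi}.\tag{5.2}$$

A path reaching distance $R$ visits a self-avoiding chain of $n=\lfloor cR/\xi\rfloor$ touching squares that starts at the origin. There are at most $4\cdot8^n$ such chains.

Call $b$ *defective* if one of the nine squares of $3b$ is not good. This event depends only on the noise in $11b$. Its probability $q$ tends to zero as $K_0\to\infty$, uniformly in $\varepsilon$. Any $n/2$ squares include at least $n/242$ for which these events are independent. So the probability that half of the squares of some chain are defective is at most $4\cdot16^nq^{n/242}\le4e^{-n}$.

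If this does not happen, the path visits at least $n/2-C$ squares $b$ for which all of $3b$ is active. It has length at least $\xi$ inside each such $3b$, and these sets overlap at most 16 times. This proves (5.2).

Let $u$ be supported in $B(0,1)$ and $\psi=G(\zeta)u$. Put $h=\alpha\min(d,L)$, with $0<\alpha\le1$ and $L<\infty$. Since $(e^h-1)u=0$, the imaginary part of $\langle(e^h-1)\psi,(H-\zeta)\psi\rangle=0$ gives, by (2.2),

$$2\omega\int(e^h-1)|\psi|^2=\int e^h\,\nabla h\cdot\psi^\dagger\boldsymbol\sigma\psi .$$

Only active squares contribute on the right, and $h$ varies by $O(1)$ on each $3b$. By (5.1), the right side is at most $C_2\alpha\varepsilon\int e^h|\psi|^2$, with $C_2\ge1$. Choose $\alpha=\omega/(C_2\varepsilon)$ and let $L\to\infty$. We obtain

$$\int e^{\alpha d}|\psi|^2\le2\|\psi\|^2 .\tag{5.3}$$

Combining this with (5.2) and $\|G\|\le1/\omega$ proves our first result.

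**Theorem 1.** *For every $g>0$, all sufficiently small $\varepsilon=|\zeta|$ with $\omega=\operatorname{Im}\zeta>0$, and all $R\ge1$,*

$$\mathbb E\,\mathcal G(R,\zeta)\le\frac C\omega\exp\Big[-c\,\frac\omega\varepsilon\,\frac R{\xi(\varepsilon)}\Big].\tag{5.4}$$

### B. Lower bound

For a lower bound we must exclude destructive interference. We do so by studying a determinant of about $R/\xi$ transmission channels, which can be computed exactly at $\zeta=0$.

Let $\varepsilon$ be small, $R\ge\xi=\xi(\varepsilon)$ and $k=\lceil R/\xi\rceil$. Let $\Lambda$ be the square of side $20R$ centered at the origin. Define

$$G_0=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad G_\Lambda(\zeta)=G_0(1-\zeta G_0)^{-1}.$$

The operator $G_0$ is compact and self-adjoint. The poles of $G_\Lambda$ are the real numbers $E_n=\pm1/s_n(T)$, and $\|G_\Lambda(\zeta)\|=\max_n|E_n-\zeta|^{-1}$. Also $G_\Lambda(H-\zeta)=1$ on $H^1$ spinors compactly supported in the interior of $\Lambda$.

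For $1\le j\le k$ put $x_j=Re^{2\pi ij/k}$ and $y_j=4x_j$. Let $u_j$ and $v_j$ be the unit vectors proportional to $(0,e^{\Phi}1_{x_j})$ and $(e^{-\bar\Phi}1_{y_j},0)$, respectively. Define

$$D(\zeta)=\det\big[\langle v_j,G_\Lambda(\zeta)u_l\rangle\big]_{j,l=1}^k .$$

*Value at zero energy.* By the mean value property, $\langle v_j,G_0u_l\rangle$ equals $i\pi/[2(y_j-x_l)]$ divided by the two normalization constants. Each of these constants is at most $\sqrt\pi e^m$, where $m=\max_\Lambda|\phi|$. A union bound over unit squares gives $\mathbb Em\le C\ln R$.

Cauchy's determinant formula gives

$$\Big|\det\frac1{y_j-x_l}\Big|=\frac{\prod_{j<l}|x_j-x_l|\,|y_j-y_l|}{\prod_{j,l}|y_j-x_l|}\ge\frac{R^{k(k-1)}}{(5R)^{k^2}},$$

because the product of the distances between the $k$th roots of unity is $k^{k/2}\ge1$. Hence

$$|D(0)|\ge(2Re^{2m})^{-k}\,5^{-k^2}.\tag{5.5}$$

*Continuation in $\zeta$.* The order of a pole of $D$ is at most the rank of the residue of $G_\Lambda$ there. Choose $\rho\in[24\varepsilon,25\varepsilon]$ different from all $|E_n|$. Counting the $E_n$ with multiplicity, the function

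$$F(\zeta)=D(\zeta)\prod_{|E_n|<\rho}\frac{\rho(\zeta-E_n)}{\rho^2-E_n\zeta}$$

is holomorphic in $|\zeta|\le\rho$. There it satisfies $|F|\le|D|$. With $J=J(25\varepsilon)$, we also have $|F(0)|\ge e^{-2J}|D(0)|$.

On the circle $|\zeta|=\rho$, Hadamard's inequality gives $|F|\le(\sqrt k/|\operatorname{Im}\zeta|)^k$. The mean of $-\ln|\sin\vartheta|$ is $\ln2$, and the Poisson kernel is at most 3 on the disc of half the radius. Since $\ln|F|$ is subharmonic,

$$|F|\le F_*=(8\sqrt k/\rho)^k\qquad(|\zeta|\le\rho/2).$$

Let $U=\ln(F_*/|F(0)|)$. From (4.5), (5.5) and $1/\varepsilon\le R^z$,

$$\mathbb EU\le C(k^2+k\ln R).\tag{5.6}$$

We now use Cartan's estimate [19], which was introduced into localization theory in Ref. [20]. It states the following. If $F$ is holomorphic and bounded by $F_*$ in $|\zeta|\le2er$, and $0<\delta\le1$, then

$$\ln\frac{F_*}{|F(\zeta)|}\le C\ln\frac2\delta\,\ln\frac{F_*}{|F(0)|}$$

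in $|\zeta|\le r$, outside discs whose radii sum to at most $\delta r$. We take $r=2\varepsilon$.

Let $S$ be a measurable subset of a straight line, of length $|S|>0$, contained in $\{\operatorname{Im}\zeta>0,\ |\zeta|\le2\varepsilon\}$. Write $\langle\cdot\rangle_S$ for the average over $S$, and $L_S=\ln(8\varepsilon/|S|)\ge\ln2$. The exceptional discs cover a length at most $4\varepsilon\delta$ of the line. Integrating over $\delta$, and using $F_*\ge1$, we find

$$\big\langle\ln(1/|D|)\big\rangle_S\le CL_SU .\tag{5.7}$$

*Return to infinite volume.* Let $\eta=1$ on $B(0,5R)$ and $\eta=0$ outside $B(0,6R)$, with $|\nabla\eta|\le C/R$. For $\psi=G(\zeta)u_l$, apply $G_\Lambda$ to $(H-\zeta)(\eta\psi)$. By (2.2),

$$G_\Lambda u_l=\eta\psi+iG_\Lambda(\boldsymbol\sigma\cdot\nabla\eta)\psi .$$

The supports of $v_j$ and of $\nabla\eta$ are at distance at least $R$ from $x_l$. Hadamard's inequality therefore gives

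$$|D(\zeta)|\le\prod_{l=1}^k\Big[\sqrt k\,\big(1+C\|G_\Lambda(\zeta)\|\big)\,\mathcal G_{x_l}(R,\zeta)\Big].\tag{5.8}$$

At most $J$ of the $E_n$ have modulus below $3\varepsilon$. For any $E$ we have $\langle|\zeta-E|^{-1/2}\rangle_S\le C|S|^{-1/2}$. Thus

$$\langle\|G_\Lambda\|^{1/2}\rangle_S\le C(1+J)|S|^{-1/2}.$$

By Jensen's inequality and (4.5),

$$\mathbb E\big\langle\ln(1+C\|G_\Lambda\|)\big\rangle_S\le C(L_S+\ln R).$$

Take the logarithm of (5.8) and average over $S$ and over the disorder. All the $\mathcal G_{x_l}$ have the law of $\mathcal G$. Using (5.6) and (5.7), and dividing by $k$, we reach the second result.

**Theorem 2.** *For every $g>0$, all sufficiently small $\varepsilon$, all $R\ge\xi(\varepsilon)$, and every set $S$ as above,*

$$\Big\langle\mathbb E\ln\frac1{\mathcal G(R,\zeta)}\Big\rangle_S\le C\ln\frac{8\varepsilon}{|S|}\,\Big(\frac R{\xi(\varepsilon)}+\ln R\Big).\tag{5.9}$$

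### C. The correlation length

Define the averaged and typical decay rates

$$\lambda_{\rm av}(\omega)=\liminf_{R\to\infty}\frac{-\ln\mathbb E\,\mathcal G(R,i\omega)}R,\qquad\lambda_{\rm typ}(\omega)=\liminf_{R\to\infty}\frac{-\mathbb E\ln\mathcal G(R,i\omega)}R .$$

Theorem 1 and Jensen's inequality give, for every small $\omega$,

$$c/\xi(\omega)\le\lambda_{\rm av}(\omega)\le\lambda_{\rm typ}(\omega).\tag{5.10}$$

Next apply Theorem 2, with $\varepsilon=\omega$, to the points $i\omega'$ with $\omega'\in[\omega,2\omega]$ and $\lambda_{\rm typ}(\omega')>t/\xi(\omega)$. If this set $S$ has positive length, Fatou's lemma gives $t\le C\ln(8\omega/|S|)$. Hence, for all $t>0$,

$$\big|\{\omega'\in[\omega,2\omega]:\lambda_{\rm typ}(\omega')>t/\xi(\omega)\}\big|\le8\omega e^{-ct}.\tag{5.11}$$

So both decay lengths have the order (2.5), except on an arbitrarily small fraction of each interval $[\omega,2\omega]$.

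The same bounds hold for a Dirac mass $M>0$ at zero energy, with $\omega=M$. Indeed, $H+M\sigma_3=V(H-iM)V$ with $V=\operatorname{diag}(e^{i\pi/4},e^{-i\pi/4})$. The correlation length exponent of the mass-driven transition is therefore, in the sense of (5.10) and (5.11),

$$\nu=\begin{cases}1/(1+g)&\text{for }g\le2,\\[2pt]1/(\sqrt{8g}-1)&\text{for }g\ge2.\end{cases}$$

The first line is the prediction of Ref. [1].

## VI. The local DOS and its spatial correlations

### A. Within the correlation length

Let $\zeta=i\omega$ and $\xi=\xi(\omega)$. Let $\Lambda$ be a square of side $\xi$, and fix $x\in\Lambda/9$. Note that $\tau(\xi)=1/\omega$ and $a(\xi)=\xi/\omega$. We treat $\Gamma_+$; the argument for $\Gamma_-$ is the same with $\phi\to-\phi$.

*Upper bound.* We have $\Gamma_+(x)=\omega\|1_xP_+G^*\|^2$. If $\psi=G^*v$ with $\|v\|=1$, then $\|\psi\|\le1/\omega$ and $\|H\psi\|\le1$. Equation (4.7) gives

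$$\|\psi_+\|^2_{B(x,1)}\le Ke^{2\phi(x)}\Big[\frac1{\omega\xi}+I\Big],\qquad I=\int_\Lambda\frac{e^{-2\phi(y)}\,d^2y}{(1+|x-y|)^2}.$$

Here we used the Cauchy–Schwarz inequality for $|y-x|\ge2$. For $|y-x|<2$ we used the $L^2$ boundedness of the kernel $1/|x-y|$ and the oscillation bound on $\phi$.

For each $r=2^{-j}\xi\ge1$, take a square $b_r\subset\Lambda$ of side $r$ that contains $\Lambda\cap B(x,r/2)$. Then $I\le C\sum_rr^{-2}\mu_-(b_r)$. By (3.4) and (2.4),

$$\mathbb E\big[r^{-2}\mu_-(b_r)\big]^s\le C(\omega\xi)^{-s}(r/\xi)^{s(z-1-\delta)-2gs^2}.$$

Since $z>1$, the last exponent is positive for small $s$ and $\delta$. Thus $I\le K/(\omega\xi)$, and $\Gamma_+(x)\le Ke^{2\phi(x)}/\xi$.

*Lower bound.* The spinor $\chi=(e^\Phi,0)$ satisfies $H\chi=0$ in $\Lambda$ and $\|\chi\|_\Lambda^2\le K\xi/\omega$. Put $u=1_x\chi/\|1_x\chi\|$ and $\psi=Gu$. Let $\eta=1$ on $B(x,\xi/20)$ and $\eta=0$ outside $B(x,\xi/10)$, with $|\nabla\eta|\le C/\xi$. By (2.2),

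$$\|1_x\chi\|=\langle(H+i\omega)\eta\chi,\psi\rangle\le\omega\|\chi\|_\Lambda\|\psi\|+\frac C\xi\int_{\operatorname{supp}\nabla\eta}|\chi^\dagger\boldsymbol\sigma\psi| .$$

Cover the support of $\nabla\eta$ by a bounded number of squares of side $\xi/200$. Their triples lie in $\Lambda$ and avoid $B(x,1)$, so $H\psi=i\omega\psi$ there. Applying (4.8) to these triples bounds the right side by $K\omega\|\chi\|_\Lambda\|\psi\|$. Hence

$$\Gamma_+(x)\ge\omega\|\psi\|^2\ge\frac{\|1_x\chi\|^2}{K\xi}\ge\frac{e^{2\phi(x)}}{K\xi}.$$

We have proved the following.

**Theorem 3.** *Let $g>0$, let $\zeta=i\omega$ with $\omega$ sufficiently small, and let $\phi$ be the field of a square $\Lambda$ of side $\xi=\xi(\omega)$. For each $x\in\Lambda/9$ and all $t>0$,*

$$\mathbb P\Big(\big|\ln\Gamma_\pm(x)+\ln\xi\mp2\phi(x)\big|>t\Big)\le Ce^{-ct}.\tag{6.1}$$

In particular, the typical local DOS is

$$\exp\mathbb E\ln\Gamma_\pm\asymp1/\xi\asymp\omega^{1/z}|\ln\omega|^{-\beta/z}.\tag{6.2}$$

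By (2.7), for $x,y\in\Lambda/9$ the root mean square of $\ln[\Gamma_+(x)/\Gamma_+(y)]$ is $\sqrt{4g\ln(1+|x-y|)}+O(1)$.

### B. Beyond the correlation length

We return to a general $\zeta$, with $\varepsilon$, $\xi$, $d$ and $\alpha$ as in Sec. V A. Let $R\ge C\xi$. Let $A'$ be any smooth field equal to $A$ on $B(0,R)$, and mark its Green function and local DOS by a prime.

By (5.2), outside an event of probability $Ce^{-cR/\xi}$ we have $d(y)\ge d_0=c_1R/(2\xi)\ge1$ for all $|y|\ge R/2$. Put $\eta=\min\{1,(d_0-d)_+\}$. This function equals one on $B(0,1)$ and vanishes outside $B(0,R/2)$.

For $u$ supported in $B(0,1)$, let $\psi=G(\zeta)u$ and $\chi=G'(\bar\zeta)u$. Pairing $(H'-\zeta)(\eta\psi)$ with $\chi$ and using (2.2), we get

$$\langle u,Gu\rangle-\langle u,G'u\rangle=-i\int\nabla\eta\cdot\chi^\dagger\boldsymbol\sigma\psi .$$

The integral runs over active squares $b$ such that $3b\subset B(0,R)$ and $d\ge d_0-4$ on $3b$. By (5.1) and (5.3), its modulus is at most $C\varepsilon e^{-\alpha d_0/2}\|\chi\|\|\psi\|$.

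The imaginary parts of the two terms on the left are $f=\omega\|\psi\|^2$ and $f'=\omega\|\chi\|^2$. Therefore

$$|\ln(f/f')|\le\frac{|f-f'|}{\sqrt{ff'}}\le C\frac\varepsilon\omega e^{-\alpha d_0/2}.$$

The bound is uniform in $u$, so it passes to the suprema that define $\Gamma_\pm$ and $\Gamma'_\pm$.

**Theorem 4.** *Let $g>0$, let $\varepsilon=|\zeta|$ be sufficiently small, and let $R\ge C\xi(\varepsilon)$. With probability at least $1-Ce^{-cR/\xi}$, every smooth change of $A$ outside $B(x,R)$ satisfies*

$$\Big|\ln\frac{\Gamma'_\pm(x)}{\Gamma_\pm(x)}\Big|\le C\frac\varepsilon\omega\exp\Big[-c\,\frac\omega\varepsilon\,\frac R{\xi(\varepsilon)}\Big].\tag{6.3}$$

Now take $R=|x-y|/3$. To define $\Gamma'_\pm(x)$, switch off the noise outside $B(x,R+1)$, and do the same around $y$. The two resulting variables are independent. At $\zeta=i\omega$, Eq. (6.3) thus places $\Gamma_\pm(x)$ and $\Gamma_\pm(y)$ within factors $\exp(Ce^{-c|x-y|/\xi})$ of independent variables, with the stated probability.

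Since $\Gamma_\pm,\Gamma_\pm'\le1/\omega$, we also obtain, for fixed $q_1,q_2>0$ and either component at each point,

$$\big|\operatorname{Cov}\big(\Gamma(x)^{q_1},\Gamma(y)^{q_2}\big)\big|\le C\,\frac{\varepsilon}{\omega^{q_1+q_2+1}}\exp\Big[-c\,\frac\omega\varepsilon\,\frac{|x-y|}{\xi(\varepsilon)}\Big].\tag{6.4}$$

This controls the correlations of Ref. [6] at distances that the operator product expansion does not reach.

## VII. Summary and discussions

We have proved that the Dirac fermion with a random vector field has the correlation length $\xi\asymp\omega^{-1/z}|\ln\omega|^{\beta/z}$ in the weak, critical and frozen regimes. The values of $z$ and $\beta$ were predicted in Refs. [1,4–6]. What is new here is the proof that they govern the exponential decay of the Green function, from above and from below, and the decoupling of the local DOS.

Theorems 3 and 4 also establish the cell picture of Ref. [5]. There the log-normal form of the local DOS was computed for a finite sample at vanishing broadening. We have shown that it holds in infinite volume, with $\xi$ in place of the sample size.

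Theorem 2 applies to the segment $S=[E,3E/2]+i\omega$, uniformly as $\omega\to0$. Thus, on average over such a segment, the Green function near the real axis decays no faster than $e^{-CR/\xi(E)}$. We do not expect this bound to be sharp at real energies, where numerical work indicates critical states [21].

Three limitations should be stated. First, the upper bound (5.11) on the decay rate allows an exceptional set of $\omega$, which we expect to be empty for large $t$ but cannot exclude. Theorems 1, 3 and 4 have no such exception. Second, Theorem 3 does not determine the averaged moments $\mathbb E\Gamma^q$, which are sensitive to rare samples. Third, our arguments use the free-fermion structure, and do not cover the sine-Gordon model of Ref. [6] away from its free-fermion point.
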